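\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
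\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\scp}{\mathfrak{s}_{\mathrm{c}}}
\newcommand{\snc}{\mathfrak{s}_{\mathrm{nc}}}
\newcommand{\eps}{\varepsilon}

\title[The thin/thick dichotomy for Lie groups]{A short proof of the thin/thick dichotomy for Poincar\'e profiles of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hume, Mackay and Tessera proved that the separation profile of a connected unimodular Lie group is either at most $r^\theta$ for some $\theta<1$ or equivalent to $r/\log r$, that the Lie algebra decides which, and that in the second case all the Poincar\'e profiles agree. We give a short proof. The lower bound comes from one random path made of three vertical segments. The power upper bound comes from the fact that a well-connected graph has small diameter. One further page removes the unimodularity assumption, as those authors conjectured.
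\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed connected subgroup of a connected Lie group can be badly distorted, but it is always coarsely embedded. Few invariants are monotone under such embeddings. Among them are the separation profile of Benjamini, Schramm and Tim\'ar \cite{BST} and its $L^p$ versions, the Poincar\'e profiles of Hume, Mackay and Tessera \cite{HMT20}. The main theorem of \cite{HMT22} says that these profiles divide connected unimodular Lie groups into two classes, which can be recognised from the Lie algebra. The purpose of this paper is to prove that theorem simply.

\subsection{Background}
For a finite graph $\Gamma$ with $|\Gamma|\geq 2$ vertices and $p\in[1,\infty]$, let
\[
 h^p(\Gamma)=\inf\Big\{\frac{\|\nabla f\|_p}{\|f\|_p}\ :\ f\colon V\Gamma\to\R,\ \sum f=0,\ f\not\equiv 0\Big\},
\]
where $\nabla f(x)$ is the largest value of $|f(x)-f(y)|$ over the neighbours $y$ of $x$. A \textbf{cut} of $\Gamma$ is a set of vertices whose removal leaves components with at most $|\Gamma|/2$ vertices each.

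The letters $X$ and $Y$ always denote connected graphs of bounded degree. The \textbf{$L^p$-Poincar\'e profile} $\Lambda^p_X(r)$ is the maximum of $|\Gamma|h^p(\Gamma)$ over subgraphs $\Gamma\subset X$ with $|\Gamma|\leq r$. The \textbf{separation profile} $\sep_X(r)$ is the maximum, over the same subgraphs, of the size of a smallest cut. We write $f\lesssim g$ if $f(r)\leq Cg(Cr+C)+C$ for some $C$, and $f\simeq g$ if also $g\lesssim f$.

A compactly generated locally compact group carries a word metric. Joining nearby points of a separated net gives a connected bounded degree graph quasi-isometric to the group, which we call a \textbf{graph model}. The profiles of the group are those of a graph model. Following \cite{HMT22}, a graph or group is \textbf{analytically thin} if $\Lambda^1(r)\lesssim r^\theta$ for some $\theta<1$, and \textbf{analytically thick} if $\Lambda^1(r)\gtrsim r/\log r$.

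\subsection{The dichotomy}
Let $G$ be a connected Lie group. Write its Lie algebra as $\fg=\fr\rtimes(\scp\times\snc)$, where $\fr$ is the radical and $\scp$, $\snc$ are the sums of the compact and of the non-compact simple ideals of a Levi factor. By Lie's theorem the adjoint action of $\fr$ on $\fr\otimes\C$ is triangular in some basis. The real parts of the diagonal entries are linear forms on $\fr$, called its \textbf{weights}.\footnote{In \cite[\S2.1]{HMT22} weights are introduced by means of common eigenvectors. Eigenvectors in subquotients have to be included, as they are here, for the group $\Osc$ below to be thick.} The \textbf{$\R$-rank} of $G$ is the dimension of the span of the weights plus the real rank of $\snc$.

\begin{definition}[\cite{HMT22}]
The group $G$ is \textbf{algebraically thin} if its $\R$-rank is at most $1$, $[\snc,\fr]=0$, and $\fr$ has Property NC, meaning that $0$ is not in the convex hull of its non-zero weights. In all other cases $G$ is \textbf{algebraically thick}.
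\end{definition}

\begin{theorem}\label{thm:main}
A connected Lie group $G$ is algebraically thin if and only if it is analytically thin, and algebraically thick if and only if it is analytically thick. In the thick case, $\Lambda^p_G(r)\simeq r/\log r$ for all $p\in[1,\infty]$.
\end{theorem}

For unimodular $G$ this is \cite[Theorem 1.5]{HMT22}. The statement for all $G$ is \cite[Conjecture 8.1]{HMT22}, of which we know no earlier proof. The extra case is confined to \S\ref{ssec:nonunimodular}, which a reader interested only in unimodular groups can skip.

\subsection{Comparison with earlier work}

\subsubsection{Thick groups}
The proof in \cite{HMT22} first reduces to linear groups with real-triangulable radical. It then finds an undistorted copy of $\SOL_a=\R^2\rtimes_{(1,-a)}\R$ or of $\Osc=\Heis_3\rtimes_{(1,-1,0)}\R$. The first group is handled by embedding a Diestel--Leader graph in it and counting paths in that graph. For the second, each pair of points in a Heisenberg box is joined by a sequence of $54$ moves, and the overlaps are controlled by a case analysis and Jacobian estimates. Gournay and Le Coz \cite{GLC} gave an elementary treatment of the lamplighter group and deduced the dichotomy for finitely generated metabelian groups, but this does not reach $\Osc$.

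The alternative between $\SOL_a$ and $\Osc$, found in \cite{HMT22}, also underlies our proof, but we need only its infinitesimal form (Lemma \ref{lem:uv}). Up-and-down paths go back to \cite[Theorem 3.5]{BST}, and both these and digit expansions are used in \cite{HMT22,GLC}. Our simplification is that the end of the path is not prescribed: it only has to be well spread. Three moves then suffice, one argument covers both groups, and no change of variables is needed.

\subsubsection{Thin groups}
A thin unimodular group is quasi-isometric to the product of a hyperbolic space and a group of polynomial growth. Each factor was already known to be analytically thin, and the difficulty lies in the product. It is treated in \cite{HMT22} by a theory of weighted capacity profiles on hyperbolic cones. That theory also gives the exact profiles \cite[Theorem 1.12]{HMT22}, which we do not recover and which the dichotomy does not require.

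We use instead one lemma about graphs, Lemma \ref{lem:transfer}. Its special case for products is contained in a theorem of Dvo\v r\'ak, Huynh, Joret, Liu and Wood \cite[\S5]{DHJLW}, proved there by random partitions. Our proof combines the pull-back of cuts from \cite[Lemma 1.3]{BST} with the classical ball-growing argument; see \cite{LCG} for related bounds in terms of growth. The lemma tolerates logarithmic errors. For non-unimodular groups this lets us use an idea of Cornulier \cite{Cor}, that an action can be replaced by its diagonal part at logarithmic cost.

\subsection{Results used}\label{ssec:quoted}
No result of \cite{HMT22} is used. Apart from textbook Lie theory, and Heintze's curvature theorem in \S\ref{ssec:nonunimodular}, we rely on four facts, all older than that paper.
\begin{enumerate}[(A)]
\item If $X$ coarsely embeds in $Y$, then $\Lambda^p_X\lesssim\Lambda^p_Y$ for all $p\in[1,\infty]$. Moreover $\sep_X\simeq\Lambda^1_X\lesssim\Lambda^p_X$ for $1\leq p<\infty$ \cite[Theorem 1, Propositions 6.5 and 7.2]{HMT20}.
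\item A Gromov hyperbolic graph of bounded degree is analytically thin. Indeed, it embeds quasi-isometrically in some $\mathbb H^d_\R$ with $d\geq 3$ \cite{BS}, whose separation profile is $r^{(d-2)/(d-1)}$ \cite[Proposition 4.1]{BST}.
\item A connected Lie group of $\R$-rank $0$ has polynomial growth \cite{Gui,Jen}.
\item A graph model of a connected Lie group has finite Assouad--Nagata dimension \cite{HP}. That is, there are $d$ and $C$ such that for each $s\geq1$ the vertices can be split into $d+1$ classes, each a union of pieces of diameter at most $Cs$ lying at mutual distance at least $s$.
\end{enumerate}

\subsection{Plan of the paper}
The Lie theory is in \S\ref{sec:Lie}. Thick groups are treated in \S\ref{sec:thick} and thin groups in \S\ref{sec:thin}. The proof is assembled in \S\ref{sec:end}, and \S\ref{sec:questions} records two questions.

We write $A\preceq B$ or $A=O(B)$ if $A\leq CB$, and $A\asymp B$ if $A\preceq B\preceq A$. The constant $C$ may depend on the ambient groups or graphs and on choices fixed once and for all, but never on a scale or a point. The word ``bounded'' is used in the same sense.

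\section{Lie theoretic results}\label{sec:Lie}

Fix an Iwasawa decomposition $\snc=\fk\oplus\fa\oplus\fn^+$. Recall that a proper continuous homomorphism of compactly generated groups is a coarse embedding, and is a quasi-isometry if its image is cocompact.

\subsection{Algebraically thick groups}
Call a linear map \textbf{mixed} if it has an eigenvalue with positive real part and one with negative real part. Given a simply connected nilpotent Lie group $N$ and a derivation $D$ of its Lie algebra $\fn$, let $N\rtimes_D\R$ be the semidirect product in which $s\in\R$ acts by $e^{sD}$.

\begin{proposition}\label{prop:subgroup}
If $G$ is algebraically thick, then some group $N\rtimes_D\R$ with $D$ mixed coarsely embeds in $G$.
\end{proposition}
\begin{proof}
Consider the solvable algebra $\fb=\fr+\fa+\fn^+$. We claim that $\ad\xi|_\fb$ is mixed for some $\xi\in\fb$. Suppose not. Each element of $\fa$ acts on $\fr$ diagonalisably, with real eigenvalues and trace zero, so it must act as zero. Since $\fa$ generates $\snc$ as an ideal, $[\snc,\fr]=0$. Hence $\fb=\fr\times(\fa+\fn^+)$. Its non-zero weights are those of $\fr$ together with the positive restricted roots, so the dimension of their span is the $\R$-rank of $G$. No two of them take values of opposite sign at any point, so they are positive multiples of one another. Thus the rank is at most $1$ and $\fr$ has Property NC, contradicting thickness.

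Let $B$ be the connected subgroup with Lie algebra $\fb$, and $N'$ the closure of $[B,B]$. This is a connected nilpotent Lie group normalised by $\exp(\R\xi)$. Its Lie algebra contains $[\xi,\fb]$, so $\ad\xi$ is mixed on it. By Lie's theorem, in some basis of $\fg\otimes\C$ the group $\Ad(B)$ is triangular and $\Ad(N')$ is unitriangular. For $x\in N'$, therefore, $\Ad(x\exp s\xi)$ has the same spectral radius as $e^{s\ad\xi}$, and this tends to infinity with $|s|$. As $N'$ is closed, the homomorphism $N'\rtimes\R\to G$, $(x,s)\mapsto x\exp s\xi$, is proper.

The maximal compact subgroup $T$ of $N'$ is a central torus, and $N=N'/T$ is simply connected. Since $\Aut(T)$ is discrete, $\R$ acts trivially on $T$, so the derivation $D$ induced by $\ad\xi$ on $\fn$ is still mixed. Finally $N\rtimes_D\R$ is quasi-isometric to $N'\rtimes\R$.
\end{proof}

For $s\in\R$, let $\fn_s$ be the space of vectors in $\fn$ that are sums of eigenvectors of $D$ in $\fn\otimes\C$ with eigenvalues of real part $s$. These subspaces are independent and $D$-invariant, and
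\begin{equation}\label{eq:grading}
 [\fn_s,\fn_{s'}]\subset\fn_{s+s'},\qquad \|e^{kD}u\|\asymp e^{ks}\|u\|\quad(u\in\fn_s,\ k\in\R).
\end{equation}

\begin{lemma}\label{lem:uv}
If $D$ is mixed, there are $\alpha,\beta>0$ and non-zero $u\in\fn_\alpha$, $v\in\fn_{-\beta}$ such that $w=[u,v]$ commutes with $u$ and $v$, and either $w=0$ or $\alpha=\beta$.
\end{lemma}
\begin{proof}
Choose non-zero $u\in\bigcup_{s>0}\fn_s$ and $v\in\bigcup_{s<0}\fn_s$, each as deep as possible in the lower central series of $\fn$. The vector $w\in\fn_{\alpha-\beta}$ lies deeper than both, so it vanishes unless $\alpha=\beta$. In that case $[w,u]\in\fn_\alpha$ and $[w,v]\in\fn_{-\beta}$ vanish for the same reason.
\end{proof}

\subsection{Algebraically thin unimodular groups}

\begin{proposition}\label{prop:product}
Let $G$ be algebraically thin. If $G$ is unimodular, then all weights of $\fr$ are zero. If all weights of $\fr$ are zero, then $G$ is quasi-isometric to the product of a group of polynomial growth with a rank one symmetric space or a point.
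\end{proposition}
\begin{proof}
The sum of the weights, with multiplicity, is the form $\xi\mapsto\operatorname{tr}\ad_\fg\xi$ on $\fr$. It vanishes if $G$ is unimodular, and then Property NC forces every weight to vanish.

Now assume the weights vanish. We have $\fg=\snc\times(\fr\rtimes\scp)$, so the adjoint action on $\snc$ gives a surjection $\phi\colon G\to\Int(\snc)=KAN^+$, with $K$ compact. Let $Z=\ker\phi$. The group $P=\phi^{-1}(K)$ is connected, because $G/P\cong AN^+$ is simply connected. Its Lie algebra $\fk\times(\fr\rtimes\scp)$ has rank $0$. By (C), $P$ has polynomial growth, and hence so does its cocompact subgroup $Z$.

Since $AN^+$ is simply connected, the inclusion $\fa+\fn^+\subset\fg$ integrates to a homomorphic section of $\phi$ over $AN^+$. Its image commutes with $Z$, which fixes $\snc$ pointwise. So the closed cocompact subgroup $\phi^{-1}(AN^+)$ of $G$ is isomorphic to $Z\times AN^+$. The group $AN^+$ is trivial or acts simply transitively by isometries on a rank one symmetric space.
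\end{proof}

\section{Poincar\'e profiles of thick groups}\label{sec:thick}

\subsection{The upper bound}
This is a case of \cite[Proposition 9.5]{HMT20}. We include the short argument.

\begin{proposition}\label{prop:upper}
Every connected Lie group $G$ satisfies $\Lambda^p_G(r)\lesssim r/\log r$ for all $p\in[1,\infty]$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a subgraph of a graph model, with $n=|\Gamma|$ large. Apply (D) with $s=c\log n$, where $c>0$ is so small that every piece has at most $\sqrt n$ vertices. Some class contains at least $n/(d+1)$ vertices of $\Gamma$. Its pieces can be grouped into two sets $A$ and $B$, each containing at least $\eta n$ vertices of $\Gamma$, where $\eta=1/(3d+3)$. The function $f=\min\{1,\operatorname{dist}(\cdot,A)/s\}$ is $0$ on $A$, is $1$ on $B$, and has $\nabla f\leq 1/s$. On $A$ or on $B$ it differs by at least $1/2$ from its mean over $\Gamma$. Hence $h^p(\Gamma)\leq 2/(\eta s)\preceq1/\log n$.
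\end{proof}

\subsection{The lower bound}
Here and in \S\ref{sec:thin} we use the following observation from \cite[\S1.1]{BST}.

\begin{lemma}\label{lem:fragment}
Let $\Gamma\subset X$ have at most $r$ vertices, and let $\kappa\geq1$. One can remove at most $4\kappa\sep_X(r)$ vertices from $\Gamma$ so that every remaining component has at most $r/\kappa$ vertices.
\end{lemma}
\begin{proof}
For $i=1,\dots,\lceil\log_2\kappa\rceil$ in turn, remove a smallest cut from each component with more than $r/2^i$ vertices. There are fewer than $2^i$ such components.
\end{proof}

\begin{theorem}\label{thm:lower}
If $D$ is mixed, then $H=N\rtimes_D\R$ is analytically thick and has exponential growth.
\end{theorem}
\begin{proof}
\textbf{Step 1: Coordinates.}
Take $u,v,w$ from Lemma \ref{lem:uv}, and put $\lambda=e^\alpha$, $\mu=e^\beta$. Rescaling $D$, we may assume $\min\{\lambda,\mu\}=2$. In particular $\lambda=\mu=2$ if $w\neq0$. Let $a\in H$ be the element $1$ of the factor $\R$, and set
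\[
 (x,y,z;k)=\exp(yv)\exp(xu)\exp(zw)\,a^k\qquad(x,y,z\in\R,\ k\in\mathbb Z).
\]
We call $k$ the \textbf{level}. If $w=0$, the coordinate $z$ has no effect. Given two points on the same level, write $\hat x=x'-x$, $\hat y=y'-y$ and $\hat z=z'-z-x\hat y$. Since $w$ commutes with $u$ and $v$,
\[
 (x,y,z;k)^{-1}(x',y',z';k)=\exp\Big(e^{-kD}\big(\hat xu+\hat yv+(\hat z-\tfrac12\hat x\hat y)w\big)\Big).
\]
The map $\exp\colon\fn\to N$ is a homeomorphism. So by \eqref{eq:grading}, the two points are at bounded distance in $H$ if and only if
\begin{equation}\label{eq:close}
 |x'-x|\preceq\lambda^k,\qquad |y'-y|\preceq\mu^{-k},\qquad\text{and, if $w\neq0$,}\quad|z'-z-x(y'-y)|\preceq1 .
\end{equation}
(When $w\ne0$, the first two conditions bound $\hat x\hat y$.) It helps to view $(y,z)$ as a point of the plane and $x$ as the slope of a line through it. On a high level it is cheap to turn the line about the point. On a low level it is cheap to slide the point along the line.

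\smallskip
\textbf{Step 2: A random sequence.}
Fix an integer $t\geq1$, and let $\Sigma_\lambda\subset[0,\lambda^t)$ be the set of sums $\sum_{i=0}^{t-1}\eps_i\lambda^i$ with $\eps_i\in\{0,1\}$. Let $0\leq k\leq t$. Because $\lambda\geq2$, the $2^{t-k}$ truncated sums $\sum_{i\geq k}\eps_i\lambda^i$ are $\lambda^k$-separated, and the omitted terms add up to less than $\lambda^k$. Hence $|\Sigma_\lambda|=2^t$, and
\begin{equation}\label{eq:digits}
\begin{gathered}
 \text{$\Sigma_\lambda$ is covered by $2^{t-k}$ intervals of length $\lambda^k$;}\\
 \text{any interval of length $\lambda^k$ contains at most $2^{k+1}$ points of $\Sigma_\lambda$.}
\end{gathered}
\end{equation}
The same holds for $\mu$. Note that $\Sigma_2=\{0,\dots,2^t-1\}$. Choose independently and uniformly
\[
 x_1,x_2,z_0\in\Sigma_\lambda,\qquad y_0\in\mu^{-t}\Sigma_\mu,\qquad y_1\in2+\mu^{-t}\Sigma_\mu,\qquad j\in\{0,\dots,t\},
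\]
so that $1\leq y_1-y_0\leq3$, and put $z_1=z_0+x_1(y_1-y_0)$. Consider the sequence
\[
\begin{array}{ccccc}
 (0,y_0,z_0;t)&\to&(x_1,y_0,z_0;t)&\downarrow&(x_1,y_0,z_0;0)\\
 &\to&(x_1,y_1,z_1;0)&\uparrow&(x_1,y_1,z_1;t)\\
 &\to&(x_2,y_1,z_1;t)&\downarrow&(x_2,y_1,z_1;j).
\end{array}
\]
Each vertical arrow stands for a segment along which the level changes by one at a time, that is, by right multiplication by $a^{\pm1}$. Each horizontal arrow is a single step, of bounded length by \eqref{eq:close}.

\smallskip
\textbf{Step 3: Three estimates.}
Put $m=2^t$ if $w=0$ and $m=4^t$ if $w\neq0$. Let $B\subset H$ be any ball of bounded radius. We claim that:
\begin{enumerate}[(i)]
\item all possible sequences lie within bounded distance of one set of $O(tm)$ points;
\item the sequence meets $B$ with probability $O(1/m)$;
\item given $(y_0,z_0)$, the last point lies in $B$ with probability $O(1/(tm))$.
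\end{enumerate}

On level $k$, by \eqref{eq:digits}, the possible values of $x$ lie in $2^{t-k}$ intervals of length $\lambda^k$, and those of $y$ lie in $2^{k+1}$ intervals of length $\mu^{-k}$. By \eqref{eq:close}, the point $(x,y,z;k)$ is at bounded distance from $(x_*,y_*,z_*;k)$, where $x_*,y_*$ are the left ends of the relevant intervals and $z_*=\lfloor z-x_*(y-y_*)\rfloor$. If $w\neq0$ then $|z_*|\preceq2^t$. This gives $O(m)$ points on each level, proving (i).

Next let $(x,y,z)$ be the triple of one of the three vertical segments. The coordinates $x$ and $y$ are independent. By \eqref{eq:digits}, they fall in given intervals of lengths $O(\lambda^k)$ and $O(\mu^{-k})$ with probability $O(2^{k-t}\cdot2^{-k})=O(2^{-t})$. If $w\neq0$, fix every variable except $z_0$. This determines $x$ and $y$, and leaves $z$ uniform on a $1$-separated set of size $2^t$. So $z$ then falls in a given bounded interval with probability $O(2^{-t})$. Applying \eqref{eq:close} to a fixed point of $B$ of the form $(x_*,y_*,z_*;k)$, if there is one, we get
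\begin{equation}\label{eq:spread}
 \mathbb P\big((x,y,z;k)\in B\big)\preceq1/m\qquad(0\leq k\leq t).
\end{equation}
The ball $B$ meets boundedly many levels, and the first point of the sequence is at bounded distance from the second. This proves (ii).

For the last triple $(x_2,y_1,z_1)$, the bound \eqref{eq:spread} also holds given $(y_0,z_0)$, because $x_1$ can take over the role of $z_0$. Indeed, if $w\neq0$ and every variable except $x_1$ is fixed, then $z_1$ is uniform on a $1$-separated set of size $2^t$, as $y_1-y_0\geq1$. The independent variable $j$ is one of the levels meeting $B$ with probability $O(1/t)$, and (iii) follows.

\smallskip
\textbf{Step 4: Cutting.}
Let $X$ be a graph model of $H$. Replace each point of the sequence by a nearest vertex, using a fixed rule, and join consecutive vertices by geodesics. By (i)--(iii) there is $C\geq1$, independent of $t$, with the following properties. The resulting random path stays in a fixed subgraph $\Gamma$ with $|\Gamma|\leq Ctm$. It visits any given vertex with probability at most $C/m$. Given $(y_0,z_0)$, its first vertex is determined, and it ends at any given vertex with probability at most $C/(tm)$.

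By Lemma \ref{lem:fragment}, there is a set $F$ with $|F|\leq8C^2\sep_X(Ctm)$ such that each component of $\Gamma-F$ has at most $tm/(2C)$ vertices. A path avoiding $F$ ends in the component where it starts, and this has probability at most $1/2$. Therefore $1/2\leq C|F|/m$, and so
\[
 \sep_X(Ctm)\geq m/(16C^3).
\]
Since $t\asymp\log m$ and consecutive values of $Ctm$ have ratio at most $8$, we get $\sep_X(r)\gtrsim r/\log r$. By (A), $H$ is analytically thick. Finally, for a fixed first vertex, the last vertex takes at least $tm/C$ values, all within distance $O(t)$. So $H$ has exponential growth.
\end{proof}

\section{Poincar\'e profiles of thin groups}\label{sec:thin}

\subsection{A criterion for thinness}

\begin{lemma}\label{lem:transfer}
Let $X$ be analytically thin. Suppose there is $C$ such that, for each $L\geq2$, every ball of radius $L$ in $Y$ has a map $\pi$ to $X$ which is at most $L^C$-to-one and sends adjacent vertices to vertices at distance at most $C\log L$. Then $Y$ is analytically thin.
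\end{lemma}
\begin{proof}
By (A), $\sep_X(r)\preceq r^\theta$ for some $0<\theta<1$. Let $\Delta$ bound the degrees in $Y$. Let $\Gamma\subset Y$ have $n\geq2$ vertices, and suppose that $\eps=h^1(\Gamma)/(\Delta+1)$ is positive. We must bound $\eps$ by a negative power of $n$.

For $A\subset V\Gamma$, let $\partial A$ be the set of vertices outside $A$ that have a $\Gamma$-neighbour in $A$. Testing $h^1(\Gamma)$ on the function $\mathbf 1_A-|A|/n$ gives
\begin{equation}\label{eq:expansion}
 |\partial A|\geq\eps|A|\qquad\text{whenever }|A|\leq n/2.
\end{equation}
Taking $|A|=\lfloor n/2\rfloor$ shows that $\eps\leq2$. By \eqref{eq:expansion}, a ball of $\Gamma$ grows by a factor of at least $1+\eps$ at each step until it has more than $n/2$ vertices. Any two such large balls meet. So $\Gamma$ has diameter at most $L$, for some $L$ with $2\leq L\preceq\eps^{-1}\log n$, and the hypothesis gives a map $\pi$ defined on all of $\Gamma$.

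For a suitable constant $c$, the number $M=L^c$ bounds the size of the fibres of $\pi$ and of the balls of radius $C\log L$ in $X$. Let $W$ be the subgraph induced on the $(C\log L)$-neighbourhood of $\pi(\Gamma)$, so that $|W|\leq Mn$. Lemma \ref{lem:fragment} with $\kappa=2M^2$ gives a set $F$ with $|F|\preceq M^3n^\theta$ such that each component of $W-F$ has at most $n/(2M)$ vertices.

Let $F'$ be the set of vertices of $\Gamma$ mapped to within $C\log L$ of $F$. Then $|F'|\leq M^2|F|$. The images of adjacent vertices of $\Gamma-F'$ are joined by a geodesic lying in $W-F$. So each component of $\Gamma-F'$ maps into a component of $W-F$, and has at most $n/2$ vertices. Summing \eqref{eq:expansion} over these components gives $\eps(n-|F'|)\leq\Delta|F'|$. Hence
\[
 \eps n\preceq|F'|\preceq M^5n^\theta\preceq(\eps^{-1}\log n)^{5c}\,n^\theta ,
\]
and $\eps\preceq n^{-\gamma}$ for any fixed $0<\gamma<(1-\theta)/(1+5c)$.
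\end{proof}

\begin{corollary}\label{cor:thin}
Let $G$ be algebraically thin. If $G$ is unimodular, or if all weights of $\fr$ are zero, then $G$ is analytically thin.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:product}, $G$ is quasi-isometric to the product $Y$ of a graph of polynomial growth with a hyperbolic graph $X$, possibly a single vertex. Apply (B), and Lemma \ref{lem:transfer} with $\pi$ the projection to $X$.
\end{proof}

\subsection{The non-unimodular case}\label{ssec:nonunimodular}

\begin{proposition}\label{prop:nonunimodular}
If $G$ is algebraically thin and $\fr$ has a non-zero weight $\omega$, then $G$ is analytically thin.
\end{proposition}
\begin{proof}
\textbf{Step 1: Splitting $G$.}
Thinness implies that $\snc=0$ and that every weight is a non-negative multiple of $\omega$. Choose $\xi\in\fr$ with $\omega(\xi)=1$. Let $\fg_s$ be the real form of the sum of the generalised eigenspaces of $\ad\xi$ with eigenvalues of real part $s$. Since $[\xi,\fg]\subset\fr$, we get a grading $\fg=\bigoplus_{s\geq0}\fg_s$ in which $\fe=\bigoplus_{s>0}\fg_s$ is a non-zero nilpotent ideal contained in $\fr$.

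The universal cover of $G$ is thus $E\rtimes\widetilde P$, where $E$ and $\widetilde P$ are simply connected with Lie algebras $\fe$ and $\fg_0$. Conjugation by $\exp\xi\in\widetilde P$ fixes no non-trivial element of $E$, so the centre lies in $\widetilde P$. Hence $G=E\rtimes P$, with $P$ connected. We identify $E$ with $\fe$ by the exponential map.

\smallskip
\textbf{Step 2: The action of $P$ on $E$.}
The radical of $\fg_0$ is $\fr_0=\fr\cap\fg_0$. It contains $\xi$, and $\fg_0/\fr_0\cong\scp$. A radical acts by scalars in any irreducible complex representation, so $\fr_0$ acts by a character on each composition factor of the $\fg_0$-module $\fg_s\otimes\C$. The real part of this character is zero or the restriction of a weight of $\fr$. It is therefore a multiple of $\omega$, and evaluation at $\xi$ shows that it is $s\omega$. Taking $s=0$, we see that $P$ has rank $0$. So $P$ has polynomial growth by (C).

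Let $D$ be the derivation of $\fe$ that multiplies $\fg_s$ by $s$. It commutes with $\Ad(P)$. Define homomorphisms $\tau\colon P\to\R$ and $\rho\colon P\to\Aut(\fe)$ by
\[
 \tau(p)=\frac{\log\det(\Ad p|_\fe)}{\operatorname{tr}D},\qquad \rho(p)=e^{-\tau(p)D}\Ad p|_\fe .
\]
The differential of $\tau$ equals $\omega$ on $\fr_0$. So under $\rho$, the radical of $P$ acts on each composition factor by scalars of modulus one. A Levi subgroup of $P$ is compact. In a suitable basis, then, $\rho$ is block triangular with unitary diagonal blocks. When a product of such matrices is expanded, the terms with at least $\dim E$ off-diagonal factors vanish. Consequently, for $L\geq2$,
\begin{equation}\label{eq:poly}
 \|\rho(p)^{\pm1}\|\preceq L^{\dim E}\qquad\text{if $p$ has length $O(L)$ in $P$.}
\end{equation}

\smallskip
\textbf{Step 3: Mapping to a hyperbolic group.}
All eigenvalues of $D$ are positive, so by Heintze's theorem \cite{Hei} the group $H=E\rtimes_D\R$ has a left-invariant metric of negative curvature. By (B) it is analytically thin. Write $a^s$ for the elements of its factor $\R$, and define $\pi\colon G\to H$ by $\pi(xp)=xa^{\tau(p)}$. For $g=xp$ and $g'=gqy$, with $x,y\in E$ and $p,q\in P$, we have
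\begin{equation}\label{eq:cocycle}
 \pi(g)^{-1}\pi(g')=a^{\tau(q)}\cdot\rho(pq)(y).
\end{equation}
An element of $E$ of norm $O(L^{\dim E})$ has length $O(\log L)$ in both $G$ and $H$. Indeed, $O(\log L)$ conjugations by $\exp(-\xi)$, or by $a^{-1}$, bring it into the unit ball.

Suppose that $g$ and $g'$ have length $O(L)$. Then $p$, $pq$ and $q$ have length $O(L)$ in $P$. If $g$ and $g'$ are at bounded distance, then $q$ and $y$ are bounded, so \eqref{eq:poly} and \eqref{eq:cocycle} show that $\pi(g)$ and $\pi(g')$ are at distance $O(\log L)$.

If instead $\pi(g)$ and $\pi(g')$ are at bounded distance, then $\rho(pq)(y)$ is bounded, so $\|y\|\preceq L^{\dim E}$. Thus $g'$ lies within $O(\log L)$ of $gB$, where $B$ is a ball of radius $O(L)$ about the identity in $P$. Since $P$ has polynomial growth, this neighbourhood of $gB$ is covered by $L^{O(1)}$ unit balls of $G$.

Precomposing $\pi$ with left translations and passing to nearest vertices, we obtain the maps required by Lemma \ref{lem:transfer} between graph models of $G$ and $H$.
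\end{proof}

\section{Concluding steps}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An algebraically thin group is analytically thin by Corollary \ref{cor:thin} and Proposition \ref{prop:nonunimodular}. The corollary alone covers the unimodular case.

Let $G$ be algebraically thick. Proposition \ref{prop:subgroup}, Theorem \ref{thm:lower} and (A) give $\Lambda^p_G(r)\gtrsim r/\log r$ for $1\leq p<\infty$. They also show that $G$ has exponential growth, since a coarse embedding of graph models is Lipschitz with fibres of bounded size. So the $r$ vertices nearest to a base vertex of a graph model span a connected subgraph $\Gamma$ of diameter $O(\log r)$. Every $f$ of mean zero on $\Gamma$ satisfies $\|f\|_\infty\leq\operatorname{diam}(\Gamma)\|\nabla f\|_\infty$, so the lower bound holds for $p=\infty$ too. Proposition \ref{prop:upper} gives the matching upper bounds.

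Every $G$ is algebraically thin or algebraically thick, and none is both analytically thin and analytically thick. The converse implications follow.
\end{proof}

\section{Questions}\label{sec:questions}

The exponent given by Lemma \ref{lem:transfer} is not sharp. The group below, singled out in \cite{HMT22} as a test case, is analytically thin by Theorem \ref{thm:main}.

\begin{question}
What are the Poincar\'e profiles of $\Heis_3\rtimes_{(1,0,1)}\R$?
\end{question}

Theorem \ref{thm:lower} treats $\SOL_a$ and $\Osc$ alike, but it does not settle the following question from \cite{HMT22,GLC}.

\begin{question}
Is there a Lipschitz map with fibres of bounded size from the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$ to a graph model of $\Osc$?
\end{question}

\end{document}
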